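\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\A}{{\mathcal A}}\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}\newcommand{\RR}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\R}{{\mathbf R}}\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}\newcommand{\Q}{{\mathbf Q}}
\newcommand{\p}{\partial}\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\title{Flat Geometries are Noncommutative Tori,\\ Curved Geometries Need Not Come from Manifolds}
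\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{Abstract}
Connes' axioms single out spin manifolds among commutative spectral triples. We ask what they describe when the algebra is not commutative. In every dimension we show that a geometry with a flat frame and an arbitrary gauge field is the endomorphism algebra of a vector bundle over a noncommutative torus. No commutative subalgebra and no group action is assumed. We then construct, in each dimension at least five, geometries obeying all seven axioms whose metric is locally that of no closed manifold or orbifold. One of them is not Morita equivalent to a Connes--Landi deformation of any closed oriented manifold.

\section{Introduction}

A noncommutative geometry is a real spectral triple $(\A,\HH,\D)$ subject to seven axioms of Connes, \cite{C96}. The reason for calling such an object a manifold is that, for commutative $\A$, it is one. Detailed proofs of this were attempted in \cite{R,RV}, and Connes gave a proof under slightly stronger hypotheses in \cite{C13}. Rennie's paper \cite{R} closes with the problem of deciding which algebras carry a geometry. For noncommutative algebras little is known.

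The published examples of which we are aware start from a closed manifold or orbifold. They modify it by a matrix bundle, a Morita equivalence, or a deformation along commuting vector fields, \cite{Ri93,CL,CDV}. There are converse theorems, due to \'Ca\'ci\'c. They assume a large central subalgebra, \cite{Ca1}, or a group action making the algebra commutative up to phases, \cite{Ca2}, and reduce to Connes' theorem. Two questions remain. Can a noncommutative algebra be recovered from its Dirac operator when no such classical structure is supplied? Is there a classical space behind every geometry?

We answer the first question positively for flat geometries with a global frame (Theorem \ref{flat}). We answer the second negatively (Theorem \ref{exotic}). For instance, there is a compact five dimensional geometry with the metric
\[ dt^2+e^{-2t}dx_1^2+e^{6t}dx_2^2+e^{-8t}dx_3^2+e^{4t}dx_4^2 , \]
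to which no closed manifold or orbifold is locally isometric. Its $K$-theory also violates a constraint obeyed by all closed oriented manifolds.

Here is the main idea. A flat frame consists of $p$ derivations which commute up to inner derivations, the inner terms being the field strength of a gauge field. When they commute exactly, they generate an ergodic torus action and the result is that of Olesen, Pedersen and Takesaki, \cite{OPT}; see \cite{GG} for spectral triples defined by ergodic actions. In general there are no periods and no joint eigenvectors. We consider instead those $x\in\R^p$ for which translation by $x$ is inner. Each implementing unitary of a suitable kind has a momentum $\xi$, and the pairs $(x,\xi)$ form a discrete group $\Sigma\subset\R^{2p}$. We prove a trace formula as a sum over $\Sigma$. Applying it twice to the same quantity gives a Poisson formula, which shows that $\Sigma$ is a self-dual lattice. An isotropic half of this lattice supplies the missing periods.

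Thus the natural invariant of a flat geometry is a lattice in $\R^{2p}$, not one in $\R^p$. This leaves room for symmetries whose linear part preserves no lattice in $\R^p$. We construct such symmetries, and their mapping tori are the new geometries.

Several ideas are borrowed. The lattice $\Sigma$ is the Narain lattice of string theory, whose role in the Morita equivalence of tori was found in \cite{RS,S}. Our Poisson formula is suggested by modular invariance in conformal field theory. We use tori with real multiplication, \cite{Ma}, which Marcolli applied to deform classical solvmanifolds, \cite{Mar}. Bundles of tori glued by Morita equivalences occur in physics under the name of T-folds, \cite{HS}.

Section 2 collects the results we quote, and Section 3 gives the axioms. The theorems are stated and proved in Section 4. Section 5 returns to Rennie's problem.

\section{Background}

\subsection{Measure and Analysis}

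Let $\D$ be self-adjoint, and let the $k$-th singular value of $(1+\D^2)^{-1/2}$ be $O(k^{-1/p})$. For a Dixmier trace $\Tr_\omega$ and bounded $T$, put $\varphi(T)=\Tr_\omega(T(1+\D^2)^{-p/2})$. For a Dirac type operator on a closed $p$-manifold, Connes' trace theorem says that on functions $\varphi$ is the Riemannian integral times a positive constant depending only on $p$ and the rank, \cite{GVF}.

\begin{theorem}[\cite{CGS}; {\cite[6.2.7]{BO}}]\label{hyper}
1) If $a$ is bounded, preserves $\Dom\D$, and $[\D,a]$ is bounded, then $\varphi(aT)=\varphi(Ta)$ for all bounded $T$.

2) Suppose a tracial state $\tau$ on a unital $C^*$-algebra $A\subset B(\HH)$ extends to a state of $B(\HH)$ having this property for all $a\in A$. Then $a\otimes b^{op}\mapsto\tau(ab)$ is a state of $A\otimes_{\min}A^{op}$.
\end{theorem}

\begin{theorem}[\cite{FL,Fr}]\label{comm}
Let $N\geq1$ be self-adjoint and $T$ symmetric on a core of $N$. Suppose that on this core $\|T\xi\|\leq c\|N\xi\|$ and, as forms, $\pm i[T,N]\leq cN$. Then $T$ is essentially self-adjoint, and $e^{itT}$ acts on $\Dom N^{1/2}$ with norm at most $e^{c|t|}$.
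\end{theorem}

\begin{theorem}[{\cite[I.4]{GV}}]\label{nuc}
Let $\iota$ be a continuous linear map from a separable nuclear space $\Ss$ to a direct integral $\int^\oplus\ZZ_\s\,dm(\s)$. Then there are continuous linear maps $T_\s:\Ss\to\ZZ_\s$ such that, for each $s$, $\iota(s)(\s)=T_\s s$ almost everywhere.
\end{theorem}

\subsection{Hochschild Homology}\label{hoch}

Given derivations $\delta_j$ of a unital algebra $\A$, $p$ in number, define on Hochschild $p$-chains
\[ \kappa(a_0\otimes\cdots\otimes a_p)=\big(a_0\,\delta_{j_1}(a_1)\cdots\delta_{j_p}(a_p)\big)_{j_1,\dots,j_p}\in\A\otimes(\C^p)^{\otimes p}. \]
For the Hochschild boundary $b$ and any $p$-chain $c$ we have
\begin{equation}\label{bdry} \kappa(b(c\otimes a))=\pm[\kappa(c),a]. \end{equation}
So $\kappa$ induces $\bar\kappa:HH_p(\A)\to(\A/[\A,\A])\otimes(\C^p)^{\otimes p}$. Its components are cap products with the classes $[\delta_{j_1}]\cup\cdots\cup[\delta_{j_p}]$. Hence they are linear over the centre, and unchanged when inner derivations are added to the $\delta_j$. Hochschild homology commutes with central localisation, and the inclusion of a full corner induces an isomorphism on it, \cite[Ch.~1]{L}.

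\subsection{Noncommutative Tori}

The smooth noncommutative $n$-torus $\A_\theta$ consists of the rapidly decreasing series $\sum a_kU^k$ in unitaries $U_1,\dots,U_n$ with $U_iU_j=e^{2\pi i\theta_{ij}}U_jU_i$. It has an action of the ordinary torus, with generators $\p_x$, and an invariant trace. Write $\tau_N$ for the normalised trace on $M_N(\A_\theta)$. The flat Dirac operator of $\A_\theta$ satisfies Poincar\'e duality, \cite{C96,CDV}.

\begin{theorem}[{\cite[6.1, 7.1]{Ri88}}]\label{cancel}
If $\theta$ has an irrational entry, every class of positive trace in $K_0(\A_\theta)$ is the class of a finite projective module, and this module is unique up to isomorphism.
\end{theorem}

\begin{lemma}\label{sumcomm}
A nonzero projection $q\in M_N(\A_\theta)$ is full, and $q-\tau_N(q)1$ is a finite sum of commutators.
\end{lemma}
\begin{proof}
Nearby projections are conjugate, so the closed ideal generated by $q$ is torus invariant. It contains the average of $q$, a nonzero scalar matrix, so $q$ is full.

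Let $d(k)=\max_j\|[U_j,U^k]\|$. Then $\|[U^l,U^{k-l}]\|\leq|l|_1d(k)$. So the coefficients of a commutator are $d(k)$ times a rapidly decreasing sequence. Conversely, any such series has the form $\sum_j(b_j-U_jb_jU_j^*)$, so is a sum of commutators. Now $\p_xq=[[\p_xq,q],q]$, so every $\p_x\tr q$ is such a series. Dividing coefficients by a nonzero component of $k$, so is the nonconstant part of $\tr q$. Finally, $q-N^{-1}(\tr q)1$ is a sum of commutators.
\end{proof}

\subsection{Deformations and Coverings}\label{defo}

Let $\R^d$ act on a $C^*$-algebra $C$, and let $C_\Theta$ be Rieffel's deformation, \cite{Ri93}. Connes--Landi deformations are those for which the action factors through a torus. The algebras $C$ and $C_\Theta$ have the same smooth vectors, and multiplication by an invariant element is undeformed. Deformation is an exact functor on equivariant maps, and it commutes with tensoring by $C_0(\R)$. There is an isomorphism $K_*(C_\Theta)\cong K_*(C)$, natural for equivariant maps, \cite{RiK,K}.

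\begin{theorem}[\cite{Mi}]\label{milnor}
Let $\tilde M$ be an infinite cyclic cover of a closed oriented $N$-manifold, with $H_*(\tilde M;\Q)$ finite dimensional. Then the multiplicity of $\mu$ as an eigenvalue of the deck transformation on $H_i$ equals that of $\mu^{-1}$ on $H_{N-1-i}$.
\end{theorem}

\section{Definitions and Axioms}

Let $\A\subset B(\HH)$ be a unital $*$-algebra with norm closure $A$. Let $\D$ be self-adjoint and have bounded commutators with $\A$. Let $J$ be antiunitary. Put $b^{op}=Jb^*J^{-1}$ and $\HH_\infty=\bigcap_m\Dom\D^m$. For even $p$ we are given a grading $\Gamma$ making $\A$ even and $\D$ odd; for odd $p$, $\Gamma=1$.

\begin{definition}[\cite{C96}]
These data are a geometry of dimension $p\geq1$ if the following hold.

i) Dimension. The $k$-th singular value of $(1+\D^2)^{-1/2}$ is $O(k^{-1/p})$.

ii) First order. Both $\A$ and $[\D,\A]$ commute with $\A^{op}$.

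iii) Regularity. Both lie in the domain of every power of $[|\D|,\cdot\,]$.

iv) Orientability. Some Hochschild cycle in $Z_p(\A,\A\otimes\A^{op})=Z_p(\A)\otimes\A^{op}$ is sent to $\Gamma$ by $(a_0\otimes\cdots\otimes a_p)\otimes b^{op}\mapsto b^{op}a_0[\D,a_1]\cdots[\D,a_p]$.

v) Finiteness and absolute continuity. The $\A$-module $\HH_\infty$ is finite projective, and the inner product is $\varphi$ applied to an Hermitian structure.

vi) Poincar\'e duality. Cap product with the class $\mu\in K^p(A\otimes A^{op})$ of $\D$ is an isomorphism $K_*(A)\to K^{*+p}(A^{op})$.

vii) Reality. $J^2=\pm1$, $J\D=\pm\D J$ and $J\Gamma=\pm\Gamma J$, with the signs of a spin manifold of dimension $p$.

They are irreducible if only scalars commute with $\A$, $\A^{op}$ and $\D$.
\end{definition}

Next we say what it means for a triple to have a given local metric. Let $p=n+1$ and let $k\in\R^n$ satisfy $\sum k_j=0$. Let $G_k=\R^n\rtimes\R$ be the Lie group with left invariant orthonormal frame $\p_t,\ e^{k_1t}\p_{x_1},\dots,e^{k_nt}\p_{x_n}$. Its metric is $dt^2+\sum e^{-2k_jt}dx_j^2$. Let $S$ be an irreducible module for self-adjoint Clifford generators $\gamma^0,\dots,\gamma^n$. In this frame the Levi-Civita Dirac operator has no term of order zero, that term being proportional to $\sum k_j$. Following \cite{C80}, we replace the frame by derivations.

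\begin{definition}\label{model}
A triple is modelled on $G_k$ if $\A$ has a faithful tracial state $\tau$ and $*$-derivations $\delta_0,\dots,\delta_n$ with $\tau\circ\delta_j=0$, such that

1) $\HH=L^2(\A,\tau)\otimes S$ and $\HH_\infty=\A\otimes S$, where $\D=-i\sum\delta_j\otimes\gamma^j$;

2) $J$ is the involution of $\A$ tensored with charge conjugation, and $\Gamma$ is the chirality of $S$;

3) there are $F_{ij}\in\A$ such that, for $i,j\geq1$,
\[ [\delta_0,\delta_j]=k_j\delta_j+\ad F_{0j},\qquad[\delta_i,\delta_j]=\ad F_{ij}. \]
The triple is flat if $k=0$.
\end{definition}

The inner terms must be allowed, since they appear as soon as one adds a gauge potential or passes to a Morita equivalent algebra. Write $L_a,R_a$ for left and right multiplication. Axioms ii) and vii) are automatic in Definition \ref{model}. We take the Hermitian structure to be a multiple of the obvious one, so v) says that $\varphi(L_a)=c\,\tau(a)$ for some $c>0$.

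Let $\Diff^m$ be the span of all products of operators $L_a,R_a,\gamma^j$ and at most $m$ derivations $\delta_j$. With $\Delta=-\sum\delta_j^2$, we have
\begin{equation}\label{diff} [\delta_j,\Diff^m]\subset\Diff^m,\qquad\D^2-\Delta\in\Diff^1. \end{equation}
In the flat case $\D^2-\Delta\in\Diff^0$.

\begin{definition}
A bundle algebra over an $n$-torus is an algebra $\B=qM_N(\A_\theta)q$, with $q$ a nonzero projection. It carries its normalised trace and derivations
\[ d_jb=q\,\p_j(b)\,q+[\omega_j,b]. \]
Here $\p_1,\dots,\p_n$ is any basis of generators of the torus action, and the $\omega_j\in\B$ are skew-adjoint.
\end{definition}

Each $d_j$ is the restriction of the derivation $\p_j+\ad(\omega_j-[\p_jq,q])$ of $M_N(\A_\theta)$, which kills $q$. In particular $[d_i,d_j]$ is inner.

\section{Statement and Proof of the Theorems}

\subsection{Statement}

\begin{theorem}\label{flat}
1) Let $(\A,\HH,\D)$ be an irreducible flat triple of dimension $p$ satisfying axioms i), iv) and v). Then $\A$, with its trace and derivations, is isomorphic to a bundle algebra over a noncommutative $p$-torus.

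2) Conversely, every bundle algebra defines an irreducible flat geometry.
\end{theorem}

\begin{theorem}\label{exotic}
Let $k_1,\dots,k_n$ be integers with sum zero, $n\geq2$. If $n$ is odd, suppose $k_n=0$.

1) There is an irreducible geometry $(\A,\HH,\D)$ of dimension $n+1$ modelled on $G_k$.

2) If the $k_j$ are distinct and $\{k_j\}\neq\{-k_j\}$, no closed Riemannian manifold or orbifold is locally isometric to $G_k$. Such $k$ exist in every dimension $n+1\geq5$.

3) Let $k=(1,-3,4,-2)$. Let $C$ be the algebra of sections of a bundle of matrix algebras over a closed oriented manifold of any dimension. Then the algebra $A$ constructed in 1) is not Morita equivalent to any Connes--Landi deformation of $C$. The same holds for every Rieffel deformation $C_\Theta$ whose action of $\R^d$ fixes the centre of $C_\Theta$.
\end{theorem}

\subsection{Proof of Theorem \ref{flat}, 1)}

This is the longest part. In \ref{gen} we integrate the derivations. In \ref{disc} we define $\Sigma$ and show that it is discrete. In \ref{trf} we prove the trace formula, and in \ref{dual} we deduce that $\Sigma$ is self-dual. The torus is constructed in \ref{torus}.

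\subsubsection{Generalities.}\label{gen}

Put $V=\R^p$, $\delta_x=\sum x_j\delta_j$ and $L^2=L^2(\A,\tau)$. Put $\|a\|_{(m)}=\sum_{|I|\leq m}\|\delta^Ia\|_2$, where $\delta^I$ runs over words in the $\delta_j$. By (\ref{diff}), $\|\xi\|_{(1)}\leq C(\|\D\xi\|+\|\xi\|)$ on $\HH_\infty$. Apply this to $\delta^I\xi$, and use $[\D,\delta^I]\in\Diff^{|I|}$. By induction, $\|\cdot\|_{(m)}$ is equivalent to the graph norm of $\D^m$.

As $\D^2-\Delta$ is bounded in each of these norms, $\Delta$ is essentially self-adjoint and $\|a\|_{(m)}$ is equivalent to $\|(1+\Delta)^{m/2}a\|_2$. Let $f_1,f_2,\dots$ be an orthonormal basis of eigenvectors of $1+\Delta$. The eigenvalues satisfy $E_k\geq ck^{2/p}$. Then $\A$ consists of the series $\sum c_kf_k$ with $c_k$ decreasing faster than any power of $E_k$. It is a nuclear Fr\'echet space, so its bounded sets are relatively compact.

By the closed graph theorem $\|a\|\leq C\|a\|_{(m)}$ for some $m$. So $\|f_k\|$ is bounded by a power of $E_k$, and the seminorms $\|\delta^Ia\|$ also define the topology. The Leibniz rule now shows that $\A$ is stable under holomorphic functional calculus, and that linear differential equations can be solved in $\A$. Since $\D$ is self-adjoint, a vector in the domain of every word in the closures of the $\delta_j$ belongs to $\A$.

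Apply Theorem \ref{comm} with $T=i\delta_x$ and $N=(1+\Delta)^m$; the hypothesis holds because $[T,N]\in\Diff^{2m}$. We obtain unitaries $\alpha_x=\exp\delta_x$ which preserve $\A$ and are locally uniformly bounded in each norm. Differentiating $\alpha_{-tx}(\alpha_{tx}(a)\alpha_{tx}(b))$ shows that they are $*$-automorphisms. By Duhamel's formula $\alpha_x(a)$ is smooth in $x$. By irreducibility, a central element of $\A''$ fixed by all $\alpha_x$ is a scalar.

The centre valued trace $a\mapsto a^\natural$ of $\A''$ commutes with the $\alpha_x$. So it preserves $\A$ and commutes with the $\delta_x$. We can therefore choose an alternating bilinear $F$, with skew-adjoint values, such that
\[ [\delta_x,\delta_y]=\ad F(x,y),\qquad F(x,y)^\natural\in i\R. \]
We remain free to add an imaginary scalar two-form to $F$. Put
\[ r(x,y)=\int_0^1\alpha_{tx}F(x,y)\,dt,\qquad A_y(x)=\int_0^1t\,\alpha_{tx}F(x,y)\,dt. \]
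Write $\nabla_y$ for the derivative in direction $y$ of a function on $V$. Differentiating $\alpha_{tx}\delta_y\alpha_{-tx}$, and using $\nabla_y\alpha_x=\int_0^1\alpha_{tx}\delta_y\alpha_{(1-t)x}dt$, gives
\begin{equation}\label{duh}
\alpha_x\delta_y\alpha_x^{-1}=\delta_y+\ad r(x,y),\qquad\alpha_x\delta_y=\nabla_y\alpha_x+\ad A_y(x)\circ\alpha_x.
\end{equation}

Let $a\in\A$ act on $C_c^\infty(V,\A)\subset L^2(V,L^2)$ as left multiplication by $v\mapsto\alpha_v(a)$. Put $X_y=\nabla_y+A_y$. By (\ref{duh}), $[X_y,a]=\delta_ya$. So $[X_x,X_y]-F(x,y)$ is multiplication by a central function, namely $\nabla_xA_y-\nabla_yA_x+[A_x,A_y]-\alpha_vF(x,y)$. Applying $\natural$, and using $A_y(v)^\natural=\frac12F(v,y)^\natural$, shows that this function vanishes.

Let $u_x=\exp X_x$, the unitary given by parallel transport. Then
\begin{equation}\label{cov}
u_xau_x^*=\alpha_x(a),\qquad u_xX_yu_x^*=X_y+r(x,y).
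\end{equation}
The operator $W(t)=u_{tx}u_{ty}u_{t(x+y)}^*$ solves $W'=-\alpha_{tx}(r(ty,x+y))W$. Therefore
\begin{equation}\label{coc} u_xu_y=w(x,y)u_{x+y} \end{equation}
with $w(x,y)\in\A$ unitary and smooth in $(x,y)$.

Put $\CC_x=\A u_x$. Then $\CC_x\CC_y=\CC_{x+y}$ and $\CC_x^*=\CC_{-x}$, and $\tau(cc')=\tau(c'c)$ for $c\in\CC_x$, $c'\in\CC_{-x}$. A section $s(x)\in\CC_x$ is called smooth if $s(x)u_x^*$ is smooth with values in $\A$. By (\ref{coc}), if $a\in A$ and $\alpha_x(a)$ is norm smooth in $x$, then so is $\alpha_{x_1}\cdots\alpha_{x_m}(a)$, and hence $a\in\A$.

\begin{lemma}\label{outer}
If $x\neq0$, then $\delta_x$ is not an inner derivation of $\A$.
\end{lemma}
\begin{proof}
Write the orientation cycle as $\sum c_l\otimes b_l^{op}$, with each $c_l$ a cycle. Multiply its image by $\Gamma$ and take the trace over $S$. This gives $1=\sum L_{a_l}R_{b_l}$, where $a_l$ is a multiple of the totally antisymmetric part of $\kappa(c_l)$. A change of basis of $V$ only rescales that part. So if $\delta_x$ is inner, each $a_l$ is a sum of commutators, by Section \ref{hoch}. Theorem \ref{hyper} then gives $\varphi(1)=0$, contrary to v).
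\end{proof}

\subsubsection{$\Sigma$ is a discrete group.}\label{disc}

Let $\Sigma$ be the set of $\s=(x,\xi)\in V\times V^*$ for which some nonzero $z\in\CC_x$ satisfies
\begin{equation}\label{z} cz=e^{i\xi(y)}zc\qquad\text{for all }y\in V,\ c\in\CC_y. \end{equation}
If $z,z'$ are two solutions, $z^*z'$ and $z'z^*$ are central and invariant, so scalar. Hence the solutions are the multiples of a unitary $z_\s$, and $\Sigma$ is a group. We write $\s=(x_\s,\xi_\s)$. Taking $c=z_\s$ gives
\begin{equation}\label{even} \xi_\s(x_\s)\in2\pi\Z. \end{equation}
If $z_\s=wu_x$, then by (\ref{cov})
\begin{equation}\label{w} aw=w\alpha_x(a),\qquad\delta_yw=w\,(r(x,y)+i\xi(y)). \end{equation}

Suppose that nonzero elements $\s_l\in\Sigma$ tend to $0$. Choose the unitaries $w_l$ with $\tau(w_l)\geq0$. By (\ref{w}) they are bounded in $\A$, and each limit point is central and invariant. So $w_l\to1$.

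Put $\epsilon_l=|\s_l|+\|w_l-1\|_2$. By (\ref{w}) again, $(w_l-1)/\epsilon_l$ is bounded in $\A$. Along a subsequence it tends to some $h$, and $\s_l/\epsilon_l\to(x,\xi)$, with $(x,\xi,h)\neq0$. The element $h$ is skew-adjoint and has real trace, so $\tau(h)=0$. In the limit, (\ref{w}) gives
\[ [a,h]=\delta_xa,\qquad\delta_yh=F(x,y)+i\xi(y). \]
Lemma \ref{outer} gives $x=0$. Applying $\tau$ gives $\xi=0$. Then $h$ is a scalar, so $h=0$. This contradiction shows that $\Sigma$ is discrete.

\subsubsection{A trace formula.}\label{trf}

Let $\Ss$ be the space of compactly supported smooth sections. It is separable and nuclear. For $s,s'\in\Ss$ define a bounded operator on $L^2$ by
\[ \Phi_{s,s'}(b)=\int_Vs(x)\,b\,s'(x)^*\,dx. \]
By (\ref{duh}), $\delta_y\alpha_x=\nabla_y\alpha_x+\ad(A_y(x)-r(x,y))\circ\alpha_x$. Integrating by parts, $\delta_y\Phi_{s,s'}$ is a finite sum of operators of the same form. The adjoint of $\Phi_{s,s'}$ also has this form. So $\Delta^m\Phi_{s,s'}\Delta^m$ is bounded for all $m$, with bounds continuous in $s,s'$. Thus $\Phi=\Phi_{s,s'}$ maps $L^2$ continuously into $\A$ and is of trace class. Moreover
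\[ \Phi(b)=\sum_{k,l}\Phi_{kl}\,\tau(f_l^*b)f_k , \]
with $\Phi_{kl}$ decreasing faster than any power of $E_kE_l$.

\begin{lemma}\label{pos}
The form $\Tr\Phi_{s,s'}$ on $\Ss$ is positive semidefinite and not zero.
\end{lemma}
\begin{proof}
The map $\Phi=\Phi_{s,s}$ is completely positive. Let $K=\sum\Phi_{kl}f_k\otimes(f_l^*)^{op}\in A\otimes_{\min}A^{op}$. For $\zeta=\sum a_i\otimes b_i^{op}$,
\[ (\tau\otimes\tau)(\zeta^*K\zeta)=\sum_{i,j}\tau\big(a_i^*\Phi(b_i^*b_j)a_j\big)\geq0. \]
So $K\geq0$. The trace of $\Phi$ is the value at $K$ of $a\otimes b^{op}\mapsto\tau(ab)$. This is a state, by v) and Theorem \ref{hyper}. Finally $\Phi^*\Phi=\int\Phi_{t_y,t_y}dy$ with $t_y(x)=s(y)^*s(x+y)$, and this has positive trace when $s\neq0$.
\end{proof}

For $\s\in\Sigma$ put $s_\s=s(x_\s)z_\s^*\in\A$.

\begin{lemma}\label{trace}
There is a constant $m>0$ such that, for all $a,b\in\A$ and $s,s'\in\Ss$,
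\[ \Tr(L_aR_b\Phi_{s,s'})=m\sum_{\s\in\Sigma}\tau(as_\s)\,\tau(s_\s'^{\,*}b). \]
\end{lemma}
\begin{proof}
As $L_aR_b\Phi_{s,s'}=\Phi_{as,b^*s'}$, we may take $a=b=1$. Let $\ZZ$ be the Hilbert space defined by Lemma \ref{pos}. Since $\Phi_{as,s'}=L_a\Phi_{s,s'}$ and $\Phi_{sa,s'}=\Phi_{s,s'}L_a$, the sections $as$ and $sa$ agree in $\ZZ$. For $\eta\in V^*$ and $y\in V$ put
\[ (M_\eta s)(x)=e^{i\eta(x)}s(x),\qquad(U_ys)(x)=u_ys(x)u_y^*. \]
These maps commute. They preserve the form, the second because it conjugates $\Phi_{s,s'}$ by $\alpha_y$. Conjugation by a unitary of $\A$ is trivial on $\ZZ$. So by (\ref{coc}) we have a strongly continuous unitary representation of $V^*\times V$.

Decompose it over $\s=(x,\xi)\in V\times V^*$ and apply Theorem \ref{nuc}. Using countable dense sets and continuity, for almost every $\s$ we have identically
\[ T_\s M_\eta=e^{i\eta(x)}T_\s,\qquad T_\s U_y=e^{i\xi(y)}T_\s,\qquad T_\s(as)=T_\s(sa). \]
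Fix such a $\s$ with $T_\s\neq0$. Differentiating the first identity shows that $T_\s$ kills sections vanishing at $x$. So each scalar component of $T_\s$ is $s\mapsto\ell(s(x)u_x^*)$, for a continuous functional $\ell$ on $\A$. Differentiating the second identity gives
\[ \ell(\delta_ya)=\ell\big(a\,(r(x,y)+i\xi(y))\big). \]
By the Leibniz rule and induction, there are $b_j\in\A$ with $\ell((1+\Delta)^ja)=\ell(ab_j)$. Hence $E_k^j|\ell(f_k)|\leq C_j\|f_k\|_{(N)}$, with $N$ independent of $j$. Therefore $w=\sum\overline{\ell(f_k)}f_k$ lies in $\A$, and $\ell=\tau(w^*\,\cdot\,)$.

Our component is thus $s\mapsto\tau(z^*s(x))$ with $z=wu_x$. The second and third identities say that $z$ satisfies (\ref{z}). So $\s\in\Sigma$, and $T_\s s$ is $\tau(s_\s)$ times a fixed vector. As $\Sigma$ is countable,
\[ \Tr\Phi_{s,s'}=\sum_{\s\in\Sigma}m_\s\,\tau(s_\s)\,\tau(s_\s'^{\,*}),\qquad m_\s\geq0. \]
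The $m_\s$ are unique, since $m_\s|\tau(s_\s)|^2$ is the mass at $\s$ of the spectral measure of $s$. For $\rho\in\Sigma$, replace $s(x)$ by $s(x-x_\rho)z_\rho$, and likewise $s'$. This leaves $\Phi_{s,s'}$ unchanged and shifts the sum by $\rho$. So $m_\s$ is constant. It is positive by Lemma \ref{pos}.
\end{proof}

\subsubsection{$\Sigma$ is self-dual.}\label{dual}

Let $\Phi=\Phi_{s,s'}$ and $\Psi=\Phi_{t,t'}$, and consider the absolutely convergent sum
\[ \sum_{i,j,k,l}\Phi_{kl}\Psi_{ij}\,\tau(f_j^*f_l^*f_if_k)=\sum_{k,l}\Phi_{kl}\Tr(L_{f_l^*}R_{f_k}\Psi)=\sum_{i,j}\Psi_{ij}\Tr(L_{f_i}R_{f_j^*}\Phi). \]
Apply Lemma \ref{trace} to the last two expressions. The sums may be interchanged by the Cauchy--Schwarz inequality, because $m\sum_\s|\tau(as_\s)|^2=\Tr(L_aR_{a^*}\Phi_{s,s})\leq C\|a\|^2$. We obtain
\[ \sum_\s\tau\big(t_\s'^{\,*}\,\Phi(t_\s)\big)=\sum_\s\tau\big(s_\s\,\Psi(s_\s'^{\,*})\big). \]
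Put $\Omega(x,y)=\tau(t'(y)^*s(x)t(y)s'(x)^*)$. Using (\ref{z}) to cancel $z_\s$ against $z_\s^*$, this becomes
\begin{equation}\label{poisson}
\sum_\s\int_Ve^{-i\xi_\s(x)}\,\Omega(x,x_\s)\,dx=\sum_\s\int_Ve^{i\xi_\s(y)}\,\Omega(x_\s,y)\,dy.
\end{equation}

As $\Sigma$ is a discrete subgroup, both sides are distributions in $\Omega$. The span of our functions $\Omega$ is stable under multiplication by smooth functions of $x$ or of $y$. It has no common zero: take $t(y)=t'(y)=u_y$, $s'(x)=u_x$ and $s(x)=u_yu_xu_y^*$ at the given point. So it is dense, and (\ref{poisson}) holds for all $\Omega\in C_c^\infty(V\times V)$.

Give $V\times V^*$ the symmetric form $\frac1{2\pi}(\xi(x')+\xi'(x))$, of signature $(p,p)$. Let $\Sigma^\perp$ be the group of vectors pairing integrally with $\Sigma$. By (\ref{even}), $\Sigma$ is even, so $\Sigma\subset\Sigma^\perp$.

Let $(v,\eta)\in\Sigma^\perp$, and replace $\Omega(x,y)$ by $e^{i\eta(y)}\Omega(x+v,y)$. The left side of (\ref{poisson}) is unchanged. The right side becomes the corresponding sum over $\Sigma+(v,\eta)$. The partial Fourier transform is injective on tempered measures, so $\Sigma+(v,\eta)=\Sigma$. Thus $\Sigma^\perp=\Sigma$. In particular $\Sigma^\perp$ is discrete, so $\Sigma$ has full rank. We have proved that $\Sigma$ is an even unimodular lattice.

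\subsubsection{$\A$ is a bundle algebra.}\label{torus}

An even unimodular lattice of signature $(p,p)$ is an orthogonal sum of hyperbolic planes, \cite[V.2]{Se}. Let $\s_j,\s_j'$ be isotropic bases of these planes, and let $Y$ be the real span of the $\s_j$. Choose $I$ so that the $\s_j$, $j\in I$, span a complement of $Y\cap V^*$ in $Y$. Let $Y'$ be spanned by these and the $\s'_j$, $j\notin I$. A vector in $Y'\cap V^*$ is orthogonal to $Y$, so lies in $Y$, so is zero.

Hence the isotropic space $Y'$ is the graph of $x\mapsto\varpi(x,\cdot)$ for a real two-form $\varpi$ on $V$. By (\ref{w}), replacing $F$ by $F+i\varpi$ replaces each $(x,\xi)\in\Sigma$ by $(x,\xi-\varpi(x,\cdot))$. After this change, $\Sigma$ contains $\Lambda\times\{0\}$ for a lattice $\Lambda\subset V$. The corresponding $z_\lambda$ commute with every $\CC_y$, and we choose them so that $z_\lambda z_{\lambda'}=z_{\lambda+\lambda'}$. Let $T=V/\Lambda$, with volume $1$.

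\smallskip
{\it A module with a torus action.} Let $\RR$ be the Fr\'echet space of smooth sections with $h(x+\lambda)=h(x)z_\lambda$. Its bounded sets are relatively compact. For $c\in\CC_y$ put
\[ (hc)(x)=h(x-y)c,\qquad(h|h')=\int_Th(x)^*h'(x)\,dx,\qquad(h*h')(x)=\int_Th(x-y)h'(y)\,dy. \]
Complete $\RR$ to a Hilbert $A$-module $\E$. Let $\K$ be its algebra of compact operators, generated by the $|h\rangle\langle h'|$. For $K\in\K$ put $\beta_y(K)h=K(hu_y)u_y^*$. By (\ref{coc}) and $hz_\lambda=h$, this is an action of $T$. It satisfies
\begin{equation}\label{beta}
\beta_y|h\rangle\langle h'|=|hu_y^*\rangle\langle h'u_y^*|,\qquad\alpha_y(h|h')=(hu_y^*|h'u_y^*).
\end{equation}
Write $[g]$ for left convolution by $g\in\RR$; its norm is at most $\sup\|g(x)\|$. Fix $0\neq h_0\in\RR$. The average of $|h_0\rangle\langle h_0|$ over $T$ is $[g]$, where $g(x)=\int_Th_0(x+y)h_0(y)^*dy$. So $[g]$ is a nonzero positive element of the fixed point algebra $\K^T$.

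\smallskip
{\it A minimal projection.} We claim that $h\mapsto g*h*g$ is continuous from $\E$ to $\RR$. Choose a real $\chi\in C_c^\infty(V)$ with $\sum_\lambda\chi(y+\lambda)^2=1$. For $b\in\A$,
\[ \int_Tg(y)\,bu_v\,g(x-y-v)\,dy=\Phi_{s,s'}(b)u_x, \]
where $s=\chi g$ and $s'(y)=\chi(y)u_xg(x-y-v)^*u_v^*$. The section $s'$ depends smoothly on $(x,v)$. By Section \ref{trf}, every seminorm of $g*h*g$ is therefore at most $C\int_T\|h(v)u_v^*\|_2\,dv\leq C\|h\|$. This proves the claim.

An element $K\in\K^T$ commutes with right convolution, so $[g]K[g]^2=[g*(Kg)*g]$. Thus $K\mapsto[g]K[g]^2$ is a compact map on $\K^T$ with values in $[\RR]$. Restricting it to the $C^*$-algebra generated by $[g]$ shows that the nonzero points of the spectrum of $[g]$ are isolated. On the corner of $\K^T$ cut out by the spectral projection of such a point, the map is a nonzero scalar. This corner is therefore finite dimensional and contained in $[\RR]$. Let $P$ be a minimal projection in it. Then $P\RR\subset\RR$.

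The torus $T$ acts ergodically on the unital algebra $P\K P$. Each nonzero spectral subspace is then spanned by a unitary, so $P\K P$ is a noncommutative torus of dimension at most $p$, \cite{OPT}. Let $\A_\theta$ be its algebra of smooth vectors and $\p_y$ the generators of $\beta$.

\smallskip
{\it The isomorphism.} Let $\mathcal I\subset A$ be the closed span of $(P\RR|P\RR)$. It is a nonzero ideal, invariant under the $\alpha_y$ by (\ref{beta}). By irreducibility it is weakly dense in $\A''$, so dense in $L^2$. For $s(x)=\chi(x)u_x$, the map $\Phi_{s,s}$ preserves $\mathcal I$, fixes $1$, and is continuous from $L^2$ to $A$. Hence $1\in\mathcal I$. So there are $t_1,\dots,t_N\in P\RR$ with $\sum(t_i|t_i)$ invertible, and we may normalise this sum to be $1$.

Put $\rho(a)_{ij}=|t_ia\rangle\langle t_j|$ and $q=\rho(1)$. Then $\rho$ is a $*$-isomorphism of $A$ onto $qM_N(P\K P)q$, with inverse $K\mapsto\sum(t_i|K_{ij}t_j)$. By (\ref{beta}), $\rho(\A)\subset M_N(\A_\theta)$, and
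\[ \alpha_y(a)=\sum_{i,j}\big(t_iu_y^*\,\big|\,\beta_y(\rho(a)_{ij})\,(t_ju_y^*)\big). \]
So $a\in\A$ whenever $\rho(a)$ is smooth, and $\rho(\A)=qM_N(\A_\theta)q$. Differentiating the last formula at $0$ gives
\[ \delta_ya=\rho^{-1}\big(q\,\p_y(\rho(a))\,q\big)+[\omega_y,a],\qquad\omega_y=\frac d{d\epsilon}\Big|_{0}\sum_i(t_iu_{\epsilon y}^*|t_i)\in\A. \]
Here $\omega_y$ is skew-adjoint because $\sum(t_iu_y^*|t_iu_y^*)=1$. By Lemma \ref{outer}, $\p_y\neq0$ for $y\neq0$, so the torus has dimension $p$. Lastly, the trace $|h\rangle\langle h'|\mapsto\tau((h'|h))$ on $P\K P$ is $\beta$-invariant, hence a multiple of the standard one. So $\rho$ identifies the normalised traces. This proves Theorem \ref{flat}, 1).

\subsection{Proof of Theorem \ref{exotic}, 1) and Theorem \ref{flat}, 2)}

We construct the geometry of Theorem \ref{exotic} and verify the axioms. The verifications apply to an arbitrary bundle algebra $\B$. With the variable $t$ omitted, they prove Theorem \ref{flat}, 2).

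\subsubsection{The monodromy.}\label{mono}

Say that an equivalence bimodule over $\A_\theta$ has linear part $g$ if it has operators $\nabla_x$, linear in $x$, with
\[ \nabla_x(a\xi b)=\p_{gx}(a)\xi b+a(\nabla_x\xi)b+a\xi\,\p_x(b). \]
Linear parts multiply under tensor products and invert under duals.

Let $\ve=(3+\sqrt5)/2$, so that $\ve+\ve^{-1}=3$. Let $\A_\ve$ be the two-torus with $U_1U_2=e^{2\pi i\ve}U_2U_1$. Its trace identifies $K_0$ with $\Z+\ve\Z$, and the numbers $\tau(u^*\p_xu)$ separate $K_1=\Z^2$. We use two bimodules over $\A_\ve$.

The first is the Schwartz space $X_0$ of $\R$, with
\[ (fU_1)(s)=e^{2\pi is}f(s),\qquad(fU_2)(s)=f(s+\ve), \]
\[ (U_1f)(s)=e^{2\pi is/\ve}f(s),\qquad(U_2f)(s)=f(s+1). \]
This is Connes' equivalence bimodule, of trace $\ve$ as a right module, \cite{C80,Ri88}. The left algebra is again $\A_\ve$ since $-1/\ve\equiv\ve$ modulo $\Z$. The operators $d/ds$ and $-2\pi is/\ve$ show that its linear part is the scalar $\ve^{-1}$. It multiplies the trace by $\ve$, so acts on $K_0$ with eigenvalues $\ve^{\pm1}$. It multiplies $\tau(u^*\p_xu)$ by $\ve\cdot\ve^{-1}$, so acts trivially on $K_1$.

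The second is the bimodule $Y_0$ of the automorphism $U_1\mapsto U_1^2U_2$, $U_2\mapsto U_1U_2$. It acts trivially on $K_0$. Its linear part and its action on $K_1$ both have eigenvalues $\ve^{\pm1}$.

Suppose $n=2m$. Let $\A_\theta$ be the product of $m$ copies of $\A_\ve$; it has a unique trace. Put
\[ a_i=k_{2i-1}+k_{2i},\qquad b_i=k_{2i-1}-k_{2i}. \]
Let $X$ be the exterior product of the bimodules $X_0^{a_i}\otimes Y_0^{b_i}$. Its linear part $g$ is diagonalisable, with eigenvalues $\ve^{-a_i\pm b_i}$, that is, $\ve^{-2k_j}$. Take $\p_1,\dots,\p_n$ to be a corresponding eigenbasis.

The action $X_*$ on $K_0(\A_\ve)^{\otimes m}\subset K_0(\A_\theta)$ is semisimple. It preserves the trace, since $\sum a_i=0$. The trace vanishes on the range of $X_*-1$, so it cannot vanish on the kernel. Hence $X_*$ fixes a class of positive trace. By Theorem \ref{cancel} there is a module $P=q\A_\theta^N\neq0$ with an isomorphism $u:P\otimes X\to P$, which we may take to be unitary.

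Let $\B=qM_N(\A_\theta)q$, with $d_x=q\p_x(\cdot)q$. Then $\psi(b)=u(b\otimes1)u^*$ is a $*$-automorphism of $\B$, and it preserves the unique trace. The operators $q\p_{gx}\otimes1+1\otimes\nabla_x$ form a connection on $P\otimes X$. Transported by $u$, this differs from the connection $q\p_x$ by elements of $\B$. Taking commutators with $\psi(b)$ gives, with $\ell=2\log\ve$,
\begin{equation}\label{psi} \psi\,d_j\,\psi^{-1}=e^{k_j\ell}d_j+\ad r_j. \end{equation}
We may take the $r_j\in\B$ skew-adjoint. If $n$ is odd, we apply this to $k_1,\dots,k_{n-1}$ and take the product with a circle on which $\psi$ acts trivially.

\subsubsection{The mapping torus.}

Put
\[ \A=\{a\in C^\infty(\R,\B):a(t+\ell)=\psi(a(t))\}, \]
and let $\tau(a)$ be the mean of the trace of $a(t)$. The function $z=e^{2\pi it/\ell}$ is a central unitary. Choose smooth skew-adjoint functions $W_j:\R\to\B$ with
\[ W_j(t+\ell)=\psi(W_j(t))+e^{k_jt}r_j. \]
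To do so, take $W_j=0$ near $0$, use the equation near $\ell$, interpolate, and extend by the equation. Define
\[ \delta_0=\frac d{dt},\qquad\delta_j=e^{k_jt}d_j+\ad W_j(t). \]
By (\ref{psi}) these are $*$-derivations of $\A$, and $\tau\circ\delta_j=0$. We have $[\delta_0,\delta_j]=k_j\delta_j+\ad(W_j'-k_jW_j)$, with $W_j'-k_jW_j\in\A$. For $i,j\geq1$ the derivation $[\delta_i,\delta_j]$ is inner over each short interval. By a partition of unity on the circle it is inner.

\subsubsection{The analytic axioms hold.}

Fourier coefficients identify $L^2(M_N(\A_\theta))$ with $L^2(T^n)\otimes M_N$, and the $\p_j$ with constant vector fields. Left and right multiplication by smooth functions $\R\to M_N(\A_\theta)$ preserve all local Sobolev spaces of $\R\times T^n$. So over an interval, $\D$ is the restriction to the range of $L_qR_q$ of the classical elliptic operator
\[ \D_0=-i\Big(\gamma^0\p_t+\sum e^{k_jt}\gamma^j\p_j\Big) \]
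plus a term bounded on each Sobolev space.

By elliptic regularity for $\D_0$, if $\xi$ and the distribution $\D\xi$ have Sobolev order $m$, then $\xi$ has order $m+1$. Hence $\D$ is essentially self-adjoint, $\Dom\D^m$ is the $m$-th Sobolev space, and $\HH_\infty=\A\otimes S$. Covering the circle by two intervals, the classical Weyl bound and the min-max principle give i).

By (\ref{diff}), $[\D^2,\Diff^m]\subset\Diff^{m+1}$. Also $\Diff^m$ maps $\Dom\D^m$ continuously to $\HH$, and $\A,[\D,\A]\subset\Diff^0$. The existence of such a filtered algebra implies iii), by Higson's criterion \cite[\S4]{Hi}.

For v), let $f$ be real, smooth, and supported in an interval shorter than $\ell$. Embed the interval in a circle, and replace $t$ in the exponents of $\D_0$ by a periodic function equal to $t$ near the support of $f$. Then $\D_0$ acts on a Hilbert space $\HH_0$ over a closed manifold, with Dixmier functional $\varphi_0$. Multiplication by $f$ defines $v:\HH\to\HH_0$. Both $v$ and $v^*$ intertwine the two operators up to bounded terms. Theorem \ref{hyper}, applied to $\D\oplus\D_0$, gives
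\[ \varphi(f^2L_a)=\varphi_0(vL_av^*)=\varphi_0(f^2L_aR_q). \]
By Lemma \ref{sumcomm} and Theorem \ref{hyper}, we may replace $R_q$ by $\tau_N(q)$. The torus and left multiplication by constant unitary matrices commute with $\D_0$. Averaging over them replaces $a(t)$ by $\tau_N(a(t))$. As $\sum k_j=0$ the volume density is constant, so Connes' trace theorem gives $c\int f^2\tau_N(a(t))\,dt$. The constant $c>0$ is independent of the interval and of the Dixmier trace. A partition of unity gives v).

\subsubsection{The triple is orientable and irreducible.}

We first show that the vectors $(a\,\delta_jb)_j$ span $\A^p$. It suffices to do this over a short interval. By Lemma \ref{sumcomm} there are $y_l\in M_N(\A_\theta)$ with $\sum y_l^*qy_l=1$. Put $b_{il}=qy_lU_i^rq$, constant in $t$. As $r\to\infty$,
\[ \sum_lb_{il}^*\,\delta_jb_{il}=r\,e^{k_jt}(U_i^*\p_jU_i)\,q+O(1)\qquad(i,j\geq1). \]
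The scalar matrix $(U_i^*\p_jU_i)$ is invertible. So for large $r$ the left side is an invertible matrix, with smooth inverse. The remaining direction is supplied by $z^*\delta_jz$. Taking products, $\kappa$ is onto.

Let $\epsilon\in(\C^p)^{\otimes p}$ be the totally antisymmetric tensor. We claim that $1\otimes\epsilon$ is in the range of $\bar\kappa$. As $\bar\kappa$ is linear over $C^\infty(\R/\ell\Z)$, we may localise at a point of the circle. The algebra becomes $qM_N(\mathcal G)q$, where $\mathcal G$ consists of germs of smooth $\A_\theta$-valued functions. Both this algebra and $\mathcal G$ are full corners of $M_N(\mathcal G)$. There our derivations agree, up to inner ones, with $\p_t$ and $e^{k_jt}\p_j$. By Lemma \ref{sumcomm}, the units of the two corners are positive multiples of each other modulo commutators.

By Section \ref{hoch}, it now suffices to prove the claim for $\mathcal G$. With $U_0=z$, the usual cycle of the torus,
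\[ \sum_\pi\mathrm{sgn}(\pi)\,(U_{\pi0}\cdots U_{\pi n})^{-1}\otimes U_{\pi0}\otimes\cdots\otimes U_{\pi n}, \]
is sent by $\kappa$ to $\epsilon$ times the determinant of the logarithmic derivatives of the $U_i$. This is a nonzero constant, which proves the claim.

So there is a cycle $c$ for which $\kappa(c)-1\otimes\epsilon$ is a sum of commutators. Since $\kappa$ is onto, (\ref{bdry}) lets us remove these by adding a boundary. A multiple of the resulting cycle represents $\Gamma$, and iv) holds.

An operator commuting with $\A$, $\A^{op}$ and $\D$ commutes with the $\gamma^j$, by the first step. So it is a central element of $\A''$ commuting with $\D$. It is then smooth and killed by all $\delta_j$. As $q$ is full, it equals $aq$ with $a$ central in $\A_\theta$, constant in $t$, and torus invariant. So it is a scalar.

\subsubsection{Poincar\'e duality holds.}

Let $B$ be the norm closure of $\B$, and $\nu\in K^n(B\otimes B^{op})$ the class of the Dirac operator built from the $d_j$. It is the restriction to a full corner of the amplified fundamental class of the torus. So cap product with $\nu$ is an isomorphism $\Pi$. By (\ref{psi}) and a linear homotopy of operators, $\nu$ is invariant under $\psi\otimes\psi^{op}$. Hence $\Pi$ identifies the kernel and cokernel of $1-\psi_*$ with those of $1-\psi^*$.

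Let $\iota:C_0(0,\ell)\otimes B\to A$ be the inclusion, and $\mathrm{ev}:A\to B$ evaluation at $0$. Omitting degrees, we have a diagram with exact rows
\[ \begin{array}{ccccccccc}
0&\to&\mathrm{coker}(1-\psi_*)&\stackrel{\iota_*}{\to}&K_*(A)&\stackrel{\mathrm{ev}_*}{\to}&\ker(1-\psi_*)&\to&0\\
&&\downarrow\Pi&&\downarrow\cap\mu&&\downarrow\Pi\\
0&\to&\mathrm{coker}(1-\psi^*)&\stackrel{\mathrm{ev}^*}{\to}&K^*(A^{op})&\stackrel{\iota^*}{\to}&\ker(1-\psi^*)&\to&0.
\end{array} \]
By the five lemma, it suffices to show that the squares commute up to sign.

The representation of $A\otimes A^{op}$ factors through the mapping torus of $\psi\otimes\psi^{op}$. So $\mu$ is pulled back from a class $\mu'$ of that algebra. Reparametrise the $t$-dependence of $\delta_1,\dots,\delta_n$ until it is constant on some interval $I$. The resulting operators have a common domain and vary continuously on it, so $\mu'$ does not change. Over $I$ the operator is now a product. By locality of $K$-homology classes, the restriction of $\mu'$ to $C_0(I)\otimes B\otimes B^{op}$ is $\pm[d/dt]\times\nu$. By homotopy the same is true with $(0,\ell)$ in place of $I$.

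The map from $C_0(0,\ell)\otimes B\otimes A^{op}$ to this ideal sends $f\otimes b\otimes a$ to $f(t)\,b\otimes a(t)$. It is homotopic to the same map with $a(0)$ in place of $a(t)$. Hence
\[ (\iota\otimes1)^*\mu=\pm[d/dt]\times(1\otimes\mathrm{ev})^*\nu, \]
and likewise with the two factors exchanged. These identities are the commutativity of the two squares. This proves vi), and with it Theorem \ref{exotic}, 1) and Theorem \ref{flat}, 2).

\subsection{Completion of the Proof}

\subsubsection{Proof of Theorem \ref{exotic}, 2).}

The Ricci tensor of $G_k$ is $-(\sum k_j^2)\,dt^2$. On the kernel of $dt$, the Hessian of $t$ has the distinct eigenvalues $-k_j$, with the frame vectors as eigenvectors. So an isometry permutes the frame up to signs, and $G_k$ has finite index in its isometry group.

A closed orbifold locally isometric to the simply connected homogeneous space $G_k$ is its quotient by a discrete cocompact group of isometries, \cite[Ch.~13]{Th}. So $G_k$ would contain a lattice. By Mostow's theorem, \cite[Ch.~III]{Ra}, this meets the nilradical $\R^n$ in a lattice. Conjugating by an element of the lattice outside $\R^n$, we find $t\neq0$ such that the $e^{k_jt}$ are the eigenvalues of a matrix in $GL_n(\Z)$.

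These numbers generate an infinite cyclic group. Its generator $y$ is a positive algebraic unit other than $1$, so is irrational. Every Galois automorphism preserves the group, so sends $y$ to $y^{\pm1}$. Some automorphism must send $y$ to $y^{-1}$. Then $\{k_j\}=\{-k_j\}$, a contradiction.

For examples in every dimension at least five, start from $(1,-3,4,-2)$. Append pairs $(j,-j)$ with distinct $j\geq5$, and a final $0$ if necessary.

\subsubsection{Proof of Theorem \ref{exotic}, 3).}

Here $B$ is simple, so the centre of $A$ is the algebra $C(S^1)$ generated by $z$. For any $C^*$-algebra $E$ with a central unitary $z$, let $\tilde E$ be the quotient of $C_0(\R)\otimes E$ by the relation $e^{2\pi it/\ell}=z$. Call translation by $\ell$ the deck transformation. We have $\tilde A=C_0(\R,B)$. So $K_*(\tilde A)=K_{*+1}(B)$, and the deck transformation acts as $X_*^{\pm1}$.

In Section \ref{mono} we now have $(a_1,b_1)=(-2,4)$ and $(a_2,b_2)=(2,6)$. By the K\"unneth formula the eigenvalues of $X_*$ are $\ve^j$, with
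\[ j=0,\ 0,\ \pm2,\ \pm4,\ \pm10\ \text{ on }K_0(B),\qquad j=\pm2,\ \pm4,\ \pm6,\ \pm8\ \text{ on }K_1(B). \]
Thus
\begin{equation}\label{obst}
\ve^{8}\text{ and }\ve^{10}\text{ each occur exactly once, and in opposite parities.}
\end{equation}

No infinite cyclic cover of a closed oriented $N$-manifold has finite dimensional homology satisfying (\ref{obst}). Indeed $\ve^j$ and $\ve^{-j}$ are Galois conjugate, so have the same multiplicity in each $H_i(\tilde M;\Q)$. By Theorem \ref{milnor}, $\ve^j$ then has the same multiplicity in degrees $i$ and $N-1-i$. If it occurs only once, it occurs in degree $(N-1)/2$. So $\ve^8$ and $\ve^{10}$ would occur in the same degree.

Now let $C$ be the section algebra of a matrix bundle over a closed oriented manifold $M$, and suppose $C_\Theta$ is Morita equivalent to $A$. The equivalence identifies the centres, so $z\in C_\Theta$. It also induces an equivariant equivalence of the covers. So $K_*(\widetilde{C_\Theta})$ has finite rank and satisfies (\ref{obst}).

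If the action factors through a torus, it must fix $z$. Otherwise some circle subgroup acts transitively on the spectrum $S^1$ of the centre. Lifting this action to $\R$ joins a nonzero power of the deck transformation to the identity. That power would act trivially on $K$-theory, contrary to (\ref{obst}).

So in both cases of the theorem $z$ is invariant. It is then a central unitary of $C$ as well, that is, a map $M\to S^1$. Let $\tilde M$ be the corresponding cover. By Section \ref{defo}, $\widetilde{C_\Theta}=(\tilde C)_\Theta$, and $K_*(\widetilde{C_\Theta})\cong K_*(\tilde C)$ equivariantly. The inclusion $C_0(\tilde M)\to\tilde C$ is an isomorphism on rational $K$-theory, by Mayer--Vietoris over a finite trivialising cover of $M$. The Chern character and Poincar\'e duality then give equivariant isomorphisms
\[ K_*(\tilde C)\otimes\Q\cong H^*_c(\tilde M;\Q)\cong H_{N-*}(\tilde M;\Q). \]
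So the homology of $\tilde M$ satisfies (\ref{obst}), which we have seen to be impossible. The proof of Theorem \ref{exotic} is complete.

\section{The Abstract Setting}

Theorem \ref{flat} solves Rennie's problem for flat geometries in the sense of Definition \ref{model}. A $*$-algebra carries an irreducible one of dimension $p$ exactly when it is a nonzero corner of a matrix algebra over a noncommutative $p$-torus. In this class regularity and Poincar\'e duality follow from the other axioms.

Theorem \ref{exotic} restricts the form that a general solution can take. It cannot say that every geometry is an isospectral deformation of a classical one, even up to matrix bundles and Morita equivalence. In our examples the linear part $g$ of the monodromy preserves no lattice in $\R^n$, although $g\oplus g^{-1}$ has an integral characteristic polynomial. Together with Section \ref{dual}, this suggests that compact geometries modelled on a Lie group $G$ are governed by lattices in its cotangent group $T^*G$. We have not proved this. Nor do we know whether geometries without a classical model exist below dimension five.

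\begin{thebibliography}{99}\small
\bibitem{BO} N. Brown, N. Ozawa, {\it $C^*$-Algebras and Finite-Dimensional Approximations}, AMS, 2008.
\bibitem{Ca1} B. \'Ca\'ci\'c, A reconstruction theorem for almost-commutative spectral triples, Lett. Math. Phys. 100 (2012).
\bibitem{Ca2} B. \'Ca\'ci\'c, A reconstruction theorem for Connes--Landi deformations of commutative spectral triples, J. Geom. Phys. 98 (2015).
\bibitem{CGS} F. Cipriani, D. Guido, S. Scarlatti, A remark on trace properties of $K$-cycles, J. Operator Theory 35 (1996).
\bibitem{C80} A. Connes, $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle, C. R. Acad. Sci. Paris 290 (1980).
\bibitem{C96} A. Connes, Gravity coupled with matter and the foundation of non-commutative geometry, Commun. Math. Phys. 182 (1996).
\bibitem{C13} A. Connes, On the spectral characterization of manifolds, J. Noncommut. Geom. 7 (2013).
\bibitem{CDV} A. Connes, M. Dubois-Violette, Noncommutative finite-dimensional manifolds I, Commun. Math. Phys. 230 (2002).
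\bibitem{CL} A. Connes, G. Landi, Noncommutative manifolds, the instanton algebra and isospectral deformations, Commun. Math. Phys. 221 (2001).
\bibitem{FL} W. Faris, R. Lavine, Commutators and self-adjointness of Hamiltonian operators, Commun. Math. Phys. 35 (1974).
\bibitem{Fr} J. Fr\"ohlich, Application of commutator theorems to the integration of representations of Lie algebras and commutation relations, Commun. Math. Phys. 54 (1977).
\bibitem{GG} O. Gabriel, M. Grensing, Ergodic actions and spectral triples, arXiv:1302.0426.
\bibitem{GV} I. Gel'fand, N. Vilenkin, {\it Generalized Functions}, vol. 4, Academic Press, 1964.
\bibitem{GVF} J. Gracia-Bond\'{\i}a, J. V\'arilly, H. Figueroa, {\it Elements of Noncommutative Geometry}, Birkh\"auser, 2001.
\bibitem{Hi} N. Higson, The residue index theorem of Connes and Moscovici, Clay Math. Proc. 6 (2006).
\bibitem{HS} C. Hull, R. Szabo, Noncommutative gauge theories on D-branes in non-geometric backgrounds, JHEP 09 (2019).
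\bibitem{K} P. Kasprzak, Rieffel deformation via crossed products, J. Funct. Anal. 257 (2009).
\bibitem{L} J.-L. Loday, {\it Cyclic Homology}, Springer, 1992.
\bibitem{Ma} Yu. Manin, Real multiplication and noncommutative geometry, in {\it The Legacy of Niels Henrik Abel}, Springer, 2004.
\bibitem{Mar} M. Marcolli, Solvmanifolds and noncommutative tori with real multiplication, Commun. Number Theory Phys. 2 (2008).
\bibitem{Mi} J. Milnor, Infinite cyclic coverings, in {\it Conference on the Topology of Manifolds}, Prindle, Weber and Schmidt, 1968.
\bibitem{OPT} D. Olesen, G. Pedersen, M. Takesaki, Ergodic actions of compact abelian groups, J. Operator Theory 3 (1980).
\bibitem{Ra} M. Raghunathan, {\it Discrete Subgroups of Lie Groups}, Springer, 1972.
\bibitem{R} A. Rennie, Commutative geometries are spin manifolds, Rev. Math. Phys. 13 (2001).
\bibitem{RV} A. Rennie, J. V\'arilly, Reconstruction of manifolds in noncommutative geometry, arXiv:math/0610418.
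\bibitem{Ri88} M. Rieffel, Projective modules over higher-dimensional non-commutative tori, Canad. J. Math. 40 (1988).
\bibitem{Ri93} M. Rieffel, Deformation quantization for actions of $\R^d$, Mem. Amer. Math. Soc. 106 (1993).
\bibitem{RiK} M. Rieffel, $K$-groups of $C^*$-algebras deformed by actions of $\R^d$, J. Funct. Anal. 116 (1993).
\bibitem{RS} M. Rieffel, A. Schwarz, Morita equivalence of multidimensional noncommutative tori, Internat. J. Math. 10 (1999).
\bibitem{S} A. Schwarz, Morita equivalence and duality, Nucl. Phys. B 534 (1998).
\bibitem{Se} J.-P. Serre, {\it A Course in Arithmetic}, Springer, 1973.
\bibitem{Th} W. Thurston, {\it The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.
\end{thebibliography}
\end{document}
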